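\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}

\title{The Quantized Minimax Risk over Euclidean Balls to Order $1/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Lafferty found the limiting minimax risk for estimating an $n$-dimensional normal mean in a Euclidean ball with $B$ bits per coordinate. We determine this risk up to an error $o(1/n)$, with explicit constants, and attain it with a deterministic adaptive code. The expansion holds whenever the number of codewords exceeds $n^{1+c^2/\sigma^2+\epsilon}$, where $c^2/\sigma^2$ is the signal-to-noise ratio. This exponent is sharp, and we find the leading behavior below it. The lower bound rests on a geometric fact: in high dimension, small congruent caps of total measure $\lambda$ leave at least $e^{-\lambda}-o(1)$ of the sphere uncovered, however they are placed.
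\end{abstract}

\section{Introduction}

Minimax theory describes the accuracy of the best function of the data. An estimate that has to be stored or transmitted can take only finitely many values, and one would like to know what this restriction costs. Zhu and Lafferty \cite{ZL14} posed the question for the normal means model with noise level $\sigma$ and a ball of radius $c\sqrt n$. With $B$ bits per coordinate, they identified the limiting risk as $\bar R(c)$, where
\begin{equation}\label{first}
\bar R(b)=\frac{\sigma^2b^2}{\sigma^2+b^2}+\frac{b^4}{\sigma^2+b^2}\,2^{-2B}.
\end{equation}
The first term is Pinsker's bound \cite{Pin} and the second is the cost of quantization. Their upper bound holds in probability over a random codebook, with a remainder of order $\sqrt{\log n/n}$. Kipnis and Reeves \cite{KR} later gave nonasymptotic bounds for random spherical codes, accurate to order $n^{-1/2}$.

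These results leave open how fast the minimax risk approaches its limit, and whether a carefully designed codebook can approach it faster than a random one. They also do not describe what a single fixed codebook can do against the worst mean vector when the budget is small.

We answer these questions. For fixed $B$ the gap to the limit has order $\log n/n$, and we compute both its coefficient and the term of order $1/n$ after it. The same formula holds when $B$ tends to zero or to infinity, down to a sharp threshold at which the codebook has polynomial size. The main difficulty is the lower bound. The usual volume argument treats the cells of a quantizer as if they were disjoint caps, and it misses the $1/n$ term by a constant. We show that caps in any arrangement waste asymptotically at least as much area through overlap as random caps do.

Section~\ref{sec:problem} sets up the problem. Section~\ref{sec:main} states the results, outlines the lower bound and describes the code. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:disc} reviews related work and remaining questions. All proofs are in the appendix.

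\section{Background and problem formulation}\label{sec:problem}

We observe $X\sim\mathcal N(\theta,\sigma^2I_n)$, where $\theta$ lies in $\Theta_n(c)=\{\theta:\nm\theta^2\le nc^2\}$. The numbers $c,\sigma>0$ are fixed and known. The rate $B=B_n$ may depend on $n$, and we write
\[
M=\lfloor 2^{nB}\rfloor,\qquad \delta=2^{-2B}.
\]
A \emph{code} is a measurable map $Q:\R^n\to\R^n$ that takes at most $M$ values, called codewords. Codes are deterministic. The quantized minimax risk is
\[
R_n(B,\sigma,c)=\inf_Q\sup_{\theta\in\Theta_n(c)}\frac1n\E_\theta\nm{Q(X)-\theta}^2 .
\]

Logarithms are natural and $\gamma$ is Euler's constant. The expansion involves three constants,
\[
A=\frac{c^4}{\sigma^2+c^2},\qquad
v=\frac{c^4\sigma^6}{2(\sigma^2+c^2)^3(\sigma^2+2c^2)},\qquad
m=\frac{2c^8\sigma^2}{(\sigma^2+c^2)^3(\sigma^2+2c^2)} .
\]
Under the uniform prior on the boundary of $\Theta_n(c)$, the norm of the posterior mean has second moment $nA+m+o(1)$ and variance $v+o(1)$. We also need the continuous function on $[0,\infty)^2$ given by
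\[
\Psi(s,\Delta)=\begin{cases}s,& s\le\Delta,\\ \Delta+\Delta\log(s/\Delta),& s>\Delta>0,\\ 0,&\Delta=0.\end{cases}
\]
This is the reverse water-filling cost of rate distortion theory, for a Gaussian variable of variance $s$ at water level $\Delta$.

Finally, let $U$ be uniform on the unit sphere $\mathbb S^{n-1}$, and let $p(s)=\PP(U_1>s)$ be the measure of a cap. Given $t\in(0,1)$, put
\begin{equation}\label{scale}
N=nt^2,\qquad \tau=\frac{1-t^2}{nt}.
\end{equation}
When $N$ is large, raising the level $t$ by $\tau$ divides $p(t)$ by about $e$. Unless stated otherwise, $t$ is defined by
\begin{equation}\label{tdef}
Mp(t)=e^{-\gamma}.
\end{equation}
The largest cosine between a fixed vector and $M$ random directions is then approximately $t+\tau G$. Here $G$ is a centered Gumbel variable, with $\PP(G\le x)=\exp(-e^{-x-\gamma})$ and $\E G=0$.

\section{Main results}\label{sec:main}

Define
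\begin{equation}\label{Rstar}
R_n^*=\bar R(c)+\frac1n\Bigl\{A\delta\bigl[\log\bigl(2\pi n\delta(1-\delta)\bigr)-2\gamma\bigr]+\Psi\bigl(v(1-\delta),A\delta\bigr)-m(1-\delta)\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
If $M\to\infty$ as $n\to\infty$, then $R_n(B,\sigma,c)\ge R_n^*-o(1/n)$. If moreover
\begin{equation}\label{range}
\liminf_{n\to\infty}\frac{\log M}{\log n}>1+\frac{c^2}{\sigma^2},
\end{equation}
then
\[
R_n(B,\sigma,c)=R_n^*+o(1/n).
\]
\end{theorem}

Condition \eqref{range} holds for every fixed $B>0$. The lower bound is Bayesian, so it also applies when the encoder and decoder share randomness. The next result covers the smaller budgets.

\begin{theorem}\label{thm:small}
If $\log M/\log n\to\alpha\in[0,1+c^2/\sigma^2]$, then
\[
R_n(B,\sigma,c)=c^2-\bigl(2c^2(\alpha-1)_++o(1)\bigr)\frac{\log n}{n}.
\]
\end{theorem}

For these budgets $R_n^*=c^2-(2\alpha A+o(1))\log n/n$. Since $\alpha A>c^2(\alpha-1)_+$ for $0<\alpha<1+c^2/\sigma^2$, the exponent in \eqref{range} cannot be lowered. Below the threshold, the leading correction does not depend on the noise level.

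We now outline the lower bound in Theorem~\ref{thm:main}. Under the boundary prior the posterior mean is spherically symmetric, and the task is to quantize it. Given its norm, the event that some codeword is close to it is a union of caps. We therefore need to bound the measure of such a union. The first step is a one-sided form of \v Sid\'ak's inequality. As usual, $\Phi$ and $\varphi$ are the standard normal distribution function and density.

\begin{lemma}\label{lem:sidak}
There is a function $\vartheta:(0,\infty)\to(0,1)$, with $-\log\vartheta(b)\sim1-\Phi(b)$ as $b\to\infty$, that has the following property. For a standard normal vector $Z$ in any dimension, any finite family of unit vectors $u_i$ and any $b_i>0$,
\[
\PP\bigl(\ip Z{u_i}\le b_i\text{ for all }i\bigr)\ge\prod_i\vartheta(b_i).
\]
\end{lemma}

A direct comparison of the sphere with Gaussian space is too crude for exponentially small caps, because the Gaussian norm fluctuates too much. We instead perturb a uniform point by a small Gaussian vector and apply Lemma~\ref{lem:sidak} to the perturbation alone. This gives the key estimate.

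\begin{lemma}\label{lem:caps}
Let $t=t_n\in(0,1)$ be any sequence with $nt^2\to\infty$, let $\tau$ be as in \eqref{scale}, and fix $K$. Consider a finite family of caps $\{u\in\mathbb S^{n-1}:\ip u{u_i}>t_i\}$ with $|t_i-t|\le K\tau$ and $\lambda=\sum_ip(t_i)\le K$. The uncovered part of the sphere has measure at least $e^{-\lambda}-o(1)$, uniformly over such families.
\end{lemma}

Independent uniform caps of measure $1/M$ leave $(1-1/M)^M$ of the sphere uncovered on average. So the lemma settles the partial covering problem studied in \cite{EFR,HK}.

\begin{corollary}\label{cor:cover}
If $n,M\to\infty$ in any manner, the largest fraction of $\mathbb S^{n-1}$ that can be covered by $M$ caps of measure $1/M$ tends to $1-e^{-1}$.
\end{corollary}

It remains to optimize over the norms of the codewords. This turns out to be a one-dimensional rate distortion problem, which is the source of $\Psi$.

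\begin{lemma}\label{lem:source}
Fix $a,v>0$. Let $\rho=\rho_n\ge0$ be independent of $U$, and suppose that $\rho-a\sqrt n\to\mathcal N(0,v)$ in distribution, with convergence of second moments. If $M\to\infty$, then uniformly over $w_1,\dots,w_M\in\R^n$,
\[
\E\max_i\bigl\{2\rho\ip U{w_i}-\nm{w_i}^2\bigr\}\le t^2\E\rho^2-\Psi\bigl(t^2v,\,a^2(1-t^2)\bigr)+o(1).
\]
\end{lemma}

\subsection{An adaptive source coding method}\label{sec:code}

By scaling we may take $\sigma=1$, and we do so here and in the appendix. Put
\[
h=\sqrt{1+c^2},\qquad a=\frac{c^2}h,\qquad \beta=\frac{c^2}{h^2(1+2c^2)},\qquad \xi=\beta\bigl(\nm X-h\sqrt n\bigr).
\]
Then $a^2=A$, and $a\sqrt n+\xi$ is the linearized norm of the posterior mean. Define $t'$ by $Mp(t')=N^3$. The method has one parameter, a probability distribution $\mu$ with masses $\pi_1,\dots,\pi_J>0$ at distinct points $z_1,\dots,z_J\in\R$.

\begin{description}
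\item[Step 1.] \emph{Generating the codebook.} One codeword is $0$. The others have the form $r_iu_i$, with directions $u_i$ drawn independently and uniformly from $\mathbb S^{n-1}$.
\begin{itemize}
\item[(a)] For $j\le J$, \emph{main block} $j$ has $\lfloor\pi_j(1-N^{-1/4})M\rfloor$ words of norm $a\sqrt N+z_j$.
\item[(b)] For $k=1,\dots,\lceil c\sqrt N\rceil$, \emph{auxiliary block} $k$ has $\lfloor M/N\rfloor$ words of norm $k$.
\end{itemize}
\item[Step 2.] \emph{Encoding.} Let $U=X/\nm X$.
\begin{itemize}
\item[(a)] If $|\nm X-h\sqrt n|\le10\sqrt{\log n}$, all main blocks are \emph{eligible}. A word in block $j$ has score $2a^2nt\ip U{u_i}-(z_j-t\xi)^2$.
\item[(b)] Otherwise the only eligible block is the auxiliary block whose norm is nearest to $t(\nm X-n/\nm X)$. A word in it has score $\ip U{u_i}$.
\item[(c)] A word is \emph{admissible} if its block is eligible and $\ip U{u_i}\ge t'$. Select the admissible word of highest score, breaking ties by index. Select $0$ if there is none.
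\end{itemize}
\item[Step 3.] \emph{Decoding.} Output the selected word.
\end{description}

\noindent\textbf{Remark 1.} For large $n$ there are at most $M$ words, so no extra bits are used.

\noindent\textbf{Remark 2.} In the main blocks the norm and direction are chosen together. The best $\mu$ approximates $\mathcal N(0,(v(1-\delta)-A\delta)_+)$. Thus one norm suffices near the boundary when $2^{2B}\le1+A/v$, and a Gaussian spread of norms is used at higher rates.

\noindent\textbf{Remark 3.} The auxiliary blocks quantize a James--Stein estimate. They hold a vanishing fraction of the codewords, so adaptation costs only $o(1/n)$ in the worst case.

\begin{theorem}\label{thm:code}
Assume \eqref{range}. There is a constant $C=C(c,\sigma)$ with the following property. For every $\epsilon>0$ and all large $n$, one can choose $\mu$ and fix the directions $u_i$ so that the resulting deterministic code satisfies
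\[
\frac1n\E_\theta\nm{Q(X)-\theta}^2\le\min\Bigl\{R_n^*+\frac\epsilon n,\ \ \bar R(b)+C\frac{\log n}n\Bigr\}
\]
simultaneously for all $\theta\in\Theta_n(c)$, where $b^2=\nm\theta^2/n$.
\end{theorem}

The first bound completes Theorem~\ref{thm:main}. The second replaces the adaptive remainder $\sqrt{\log n/n}$ of \cite{ZL14} by $\log n/n$, in expectation and for a fixed codebook. For fixed $B$, Theorem~\ref{thm:main} shows that this order is optimal.

\section{Examples}\label{sec:ex}

Take $c=\sigma=1$, so that $A=1/2$, $v=1/48$ and $m=1/12$. At one bit per coordinate,
\[
R_n(1,1,1)=\frac58+\frac{\log(3\pi n/8)-2\gamma-3/8}{8n}+o(1/n).
\]
The formula for the $1/n$ term changes branch at $B=\log_25$. The threshold in \eqref{range} is $M=n^2$.

The proofs also apply to classical source coding, where the goal is to reproduce the data.

\begin{corollary}\label{cor:gauss}
For $X\sim\mathcal N(0,I_n)$ and fixed $B>0$,
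\[
\inf_Q\frac1n\E\nm{Q(X)-X}^2=\delta+\frac1n\Bigl\{\delta\bigl[\log\bigl(2\pi n\delta(1-\delta)\bigr)-2\gamma\bigr]+\Psi\Bigl(\frac{1-\delta}2,\delta\Bigr)\Bigr\}+o(1/n).
\]
\end{corollary}

Here the change of branch occurs at $B=\frac12\log_23$.

\section{Discussion and future work}\label{sec:disc}

The closest statistical results are those of Zhu and Lafferty \cite{ZL14} and Kipnis and Reeves \cite{KR}, described above. The idea of adapting through a codebook of norms comes from \cite{ZL14}, and the first-order theory for Sobolev ellipsoids is in \cite{ZL18}.

In source coding with a known distribution, terms of order $\log n/n$ are classical. See Wyner \cite{Wy} for a Gaussian upper bound and Zhang, Yang and Wei \cite{ZYW} for matching bounds over finite alphabets. Kostina and Verd\'u \cite{KV} treat noisy sources under an excess distortion criterion. Random quantizers of spherically symmetric sources, including the choice of radial law and the use of extreme value theory, are studied by Pronzato and Zhigljavsky \cite{PZ}. We know of no earlier converse that matches random coding at order $1/n$ for a fixed positive rate. Zador's high-resolution bounds \cite{Za}, for example, differ by a factor $1+(2-2\gamma+o(1))/n$.

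For partial coverings, Erd\H os, Few and Rogers \cite{EFR} obtained an upper bound of about $0.923$ in the limit of small caps. Hoehner and Kur \cite{HK} proved Corollary~\ref{cor:cover} for antipodal families with $\log M=o(\sqrt n)$, using \v Sid\'ak's inequality \cite{Si}, and asked whether these two restrictions can be removed. Related problems of polytope approximation are treated in \cite{GHK}. For $M\le n+1$ caps the regular simplex is optimal \cite{JLTW}.

Several ingredients of our proofs have precedents. Lemma~\ref{lem:sidak} is a close relative of the nonsymmetric correlation inequalities of Szarek and Werner \cite{SW} and Nakamura and Tsuji \cite{NT}. Centering by an exponential tilt also appears in Mulgund's solution of the weak simplex conjecture \cite{Mu}. Deriving Poisson behavior from invariance under a small Gaussian perturbation is an idea from the theory of extremal processes \cite{Li,BL}. The lower bound in Theorem~\ref{thm:small} follows an argument of Gluskin \cite{Gl}. Fixing a random codebook by very strong concentration on a net is a standard device, used recently in \cite{HOP}.

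Some questions remain. We have not quantified the $o(1/n)$ remainder, and it is additive, so it does not resolve the cost of quantization when $\delta$ is very small. At and below the threshold we obtain only the leading correction. Finally, our encoder searches the whole codebook, and we do not know whether an efficient code can attain $R_n^*$.

\appendix
\section{Proofs}

Throughout, $\sigma=1$ and $\Delta=a^2(1-t^2)$. The letters $C$ and $c_0$ denote positive constants that may change from line to line. Three routine lemmas are collected in Section~\ref{sec:aux}. By Lemma~\ref{lem:p}(d), whenever $M\to\infty$,
\begin{equation}\label{Rt}
nR_n^*=nc^2-t^2(na^2+m)+\Psi(t^2v,\Delta)+o(1).
\end{equation}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}

\begin{proof}[Proof of Lemma \ref{lem:sidak}]
Given $b>0$, let $\nu=\mathcal N(d,1)$, with $d$ chosen so that $\int_{-\infty}^bs\,d\nu(s)=0$. Such a $d$ exists, because the mean of $\nu$ conditioned on $(-\infty,b]$ increases continuously from $-\infty$ to $b$ with $d$. Explicitly, $d=\varphi(b-d)/\Phi(b-d)$. Put $\vartheta(b)=\nu(-\infty,b]=\Phi(b-d)$. As $b\to\infty$ we have $b-d\to\infty$ and $bd\to0$. Hence $-\log\vartheta(b)\sim1-\Phi(b)$.

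For a convex set $K$ with $0$ in its interior, define
\[
\mathcal T(K)=\inf_y\E\bigl[e^{\ip yZ}1_K(Z)\bigr].
\]
Then $\mathcal T(K)\le\PP(Z\in K)$, and $\mathcal T$ equals $1$ on the whole space. By induction it suffices to prove that
\begin{equation}\label{Tstep}
\mathcal T(K')\ge\vartheta(b)\,\mathcal T(K),\qquad K'=K\cap\{z:\ip zu\le b\},\quad\nm u=1 .
\end{equation}
Since $0$ is interior to $K'$, the infimum for $K'$ is attained at some $y$, and there $\E[Ze^{\ip yZ}1_{K'}(Z)]=0$. Let
\[
f(s)=e^{-ds+d^2/2}\,\E\bigl[e^{\ip yZ}1_K(Z)\bigm|\ip Zu=s\bigr].
\]
Marginals of log-concave functions are log-concave \cite{Pr}, so $f$ is log-concave. Also
\[
\int_{-\infty}^bf\,d\nu=\mathcal T(K'),\qquad\int_{-\infty}^bsf(s)\,d\nu(s)=0,\qquad\int_{\R}f\,d\nu\ge\mathcal T(K).
\]
Let $\bar f=\mathcal T(K')/\vartheta(b)>0$ be the $\nu$-average of $f$ on $(-\infty,b]$. We claim that $f\le\bar f$ on $(b,\infty)$. This gives $\int_\R f\,d\nu\le\bar f$, which proves \eqref{Tstep}.

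Suppose instead that the interval $I=\{f>\bar f\}$ contains a point of $(b,\infty)$. If $I\cap(-\infty,b]$ is null, then $f=\bar f$ almost everywhere on $(-\infty,b]$. Log-concavity then forces $f\le\bar f$ beyond $b$, a contradiction. Otherwise $I$ has a left endpoint $s_0<b$, which is finite because $\bar f$ is the average. In that case $\int_{-\infty}^b(s-s_0)(f-\bar f)\,d\nu>0$. But this integral is zero, since $f-\bar f$, $sf$ and $s$ all integrate to zero on $(-\infty,b]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:caps}]
Fix $\kappa\ge5$ and $\eta\in(0,1)$. Let $V$ be uniform on the sphere and, given $V$, let $Z$ be standard normal on $V^\perp$. Put
\[
\varepsilon=\frac{\kappa\tau}{\sqrt{1-t^2}},\qquad W=V+\varepsilon Z,\qquad s_i=t_i+\Bigl(\frac{\kappa^2}2-\eta\Bigr)\tau,\qquad D=\frac t\tau(\nm W-1).
\]
By rotation invariance, $W/\nm W$ is uniform and independent of $\nm W$. We have $\nm W^2=1+\varepsilon^2\nm Z^2$, $t\varepsilon^2/\tau=\kappa^2/n$ and $n\varepsilon^2\to0$. Therefore
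\[
0\le D\le\frac{\kappa^2\nm Z^2}{2n},\qquad D\to\frac{\kappa^2}2\ \text{ in probability}.
\]
Note that $\tau=o(t)$ and $\tau=o(1-t)$. Since $t_i\nm W=t_i+(t_i/t)D\tau$, with probability tending to one we have $t_i\nm W\ge s_i$ for all $i$. So the uncovered measure is at least $\PP(\mathcal U)-o(1)$, where
\[
\mathcal U=\{\ip W{u_i}\le s_i\text{ for all }i\}.
\]

We first bound the expected number of violated constraints. Let $H=-p'/p$. The function $p$ is log-concave and $s_i/\nm W\ge s_i-(s_i/t)D\tau$. Hence
\begin{align}
\PP(\ip W{u_i}>s_i)=\E\,p(s_i/\nm W)
&\le p(t_i)\,\E\exp\Bigl\{\tau H(t_i)\Bigl(\eta-\frac{\kappa^2}2+\frac{s_i}t\,\frac{\kappa^2\nm Z^2}{2n}\Bigr)\Bigr\}\notag\\
&=(e^\eta+o(1))\,p(t_i)\label{mean}
\end{align}
uniformly in $i$. The last step uses Lemma~\ref{lem:p}(a) and the chi-square moment generating function.

Next let $\mathcal A$ be the event that $\ip V{u_i}\le t_i+\kappa^2\tau/4$ for all $i$. By the union bound and Lemma~\ref{lem:p}(a), $\PP(\mathcal A^c)\le Ke^{-\kappa^2/4}+o(1)$. Given $V$, the $i$th constraint in $\mathcal U$ confines $Z$ to a half-space at signed distance
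\[
b_i=\frac{s_i-\ip V{u_i}}{\varepsilon\sqrt{1-\ip V{u_i}^2}}
\]
from the origin. Since $0<s_i<1$, this is a decreasing function of $\ip V{u_i}$. On $\mathcal A$ we therefore have $b_i\ge(\kappa^2/4-\eta)/\kappa-o(1)\ge\kappa/5$. Lemma~\ref{lem:sidak} gives, on $\mathcal A$,
\[
\PP(\mathcal U\mid V)\ge\exp\Bigl\{-(1+\epsilon_\kappa)\sum_i\PP(\ip W{u_i}>s_i\mid V)\Bigr\},
\]
where $\epsilon_\kappa\to0$ as $\kappa\to\infty$. By Jensen's inequality and \eqref{mean},
\[
\PP(\mathcal U)\ge\exp\{-(1+\epsilon_\kappa)e^\eta\lambda\}-Ke^{-\kappa^2/4}-o(1).
\]
Let $n\to\infty$, and then $\kappa\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:source}]
Take any sequence of codebooks and write $w_i=r_iu_i$ with $\nm{u_i}=1$. Passing to a subsequence, assume that $t\to t_\infty$, so that $\Delta\to\Delta_\infty=a^2(1-t_\infty^2)$. Let
\[
S=\max_i\{2\rho r_i\ip U{u_i}-r_i^2\}-t^2\rho^2,\qquad \Gamma=\bigl(\max_i\ip U{u_i}-t\bigr)_+/\tau .
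\]
By Lemma~\ref{lem:p}(b), $\PP(\Gamma>x)\le e^{-x/2}$. Maximizing over the norms gives
\[
S\le\rho^2\bigl((t+\tau\Gamma)^2-t^2\bigr)\le\frac{\rho^2}n(1-t^2)(2\Gamma+\Gamma^2).
\]
Since $\Gamma$ is independent of $\rho$, the positive part $S_+$ is uniformly integrable. If $t_\infty=1$ we also get $\limsup\E S\le0=-\Psi(v,0)$, and we are done. So assume $\Delta_\infty>0$.

Put $z_i=r_i-a\sqrt N$. Along a further subsequence, the empirical distribution of the $z_i$ converges vaguely to a measure $\mu$ of mass at most one. Define
\[
\Lambda(x)=\int e^{-(z-t_\infty x)^2/(2\Delta_\infty)}\,d\mu(z).
\]
Fix $y\in\R$ and condition on $\rho=a\sqrt n+x_n$, where $x_n\to x$. A zero codeword contributes $-t^2\rho^2\to-\infty$ and can be ignored. The event $\{S>y\}$ is then the union of the caps $\{\ip U{u_i}>t_i\}$, where
\[
\frac{t_i-t}\tau=\frac{nt}{2\rho r_i(1-t^2)}\bigl(y+(z_i-tx_n)^2\bigr).
\]
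Choose a large $K$ with $\mu\{\pm K\}=0$. For $|z_i|\le K$, the right side equals $(y+(z_i-t_\infty x)^2)/(2\Delta_\infty)+o(1)$ uniformly. By Lemma~\ref{lem:p}(a), these caps have total measure at most $e^{-\gamma-y/(2\Delta_\infty)}\Lambda(x)+o(1)$, and Lemma~\ref{lem:caps} applies to them. For $|z_i|>K$, the right side is at least $c_0z_i^2\sqrt N/(a\sqrt N+|z_i|)\ge c_0'K$. By Lemma~\ref{lem:p}(b), these caps have total measure at most $e^{-c_0'K/2}$. Letting $K\to\infty$, we obtain
\[
\liminf_n\PP(S\le y\mid\rho=a\sqrt n+x_n)\ge\exp\{-e^{-\gamma-y/(2\Delta_\infty)}\Lambda(x)\}.
\]
The right side is $\PP(2\Delta_\infty(G+\log\Lambda(x))\le y)$.

Let $S_\infty=2\Delta_\infty(G+\log\Lambda(\xi_\infty))\in[-\infty,\infty)$, with $\xi_\infty\sim\mathcal N(0,v)$ independent of $G$. Skorokhod's representation and Fatou's lemma give $\limsup\PP(S>y)\le\PP(S_\infty>y)$ for every $y$. By uniform integrability, $\limsup\E\max(S,-L)\le\E\max(S_\infty,-L)$ for every $L$. Letting $L\to\infty$ and applying Lemma~\ref{lem:water},
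\[
\limsup\E S\le2\Delta_\infty\E\log\Lambda(\xi_\infty)\le-\Psi(t_\infty^2v,\Delta_\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound]
Give $\theta$ the uniform prior on the sphere of radius $c\sqrt n$. Then $U=X/\nm X$ is uniform and independent of $\nm X$. By Lemma~\ref{lem:radial}(c), $\E[\theta\mid X]=\rho U$, where $\rho$ satisfies the hypotheses of Lemma~\ref{lem:source} and $\E\rho^2=na^2+m+o(1)$. For any code with codewords $w_i$,
\[
\E\nm{Q(X)-\theta}^2\ge nc^2-\E\max_i\{2\rho\ip U{w_i}-\nm{w_i}^2\}.
\]
By Lemma~\ref{lem:source} and \eqref{Rt}, this is at least $nR_n^*-o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:code}}

It suffices to treat subsequences along which $t\to t_\infty$. Let $\Delta_\infty=a^2(1-t_\infty^2)$, and let $G_1,G_2,\dots$ and $\zeta\sim\mathcal N(0,t_\infty^2v)$ be independent, with each $G_j$ centered Gumbel. Choose $\mu$ so that
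\begin{equation}\label{mu}
\E\max_j\bigl\{2\Delta_\infty(G_j+\log\pi_j)-(z_j-\zeta)^2\bigr\}\ge-\Psi(t_\infty^2v,\Delta_\infty)-\epsilon/2 .
\end{equation}
If $\Delta_\infty=0$, a fine enough grid does this. Otherwise it follows from Lemma~\ref{lem:water}, because $\max_j(G_j+y_j)$ has the law of $G+\log\sum_je^{y_j}$.

By \eqref{range} and Lemma~\ref{lem:p}(d), there is $\epsilon_0>0$ such that
\begin{equation}\label{Nlarge}
N\ge(2h^2+\epsilon_0)\log n
\end{equation}
for large $n$. By Lemma~\ref{lem:p}(b), $t\ge t'\ge t-10\tau\log N$, so $t'\sim t$. All codewords have norm at most $C\sqrt N$. Every block has at least $M/(2N)$ words, so the chance that an eligible block has no admissible word is at most $e^{-N^2/2}$.

Let $\nm\theta=b\sqrt n$, and use the notation $Y,h_b,a_b,\Omega$ of Lemma~\ref{lem:radial}. Write $ru$ for the selected word and $T=\ip Uu$. Define the \emph{gain} $g=2r\ip\theta u-r^2$, so that the loss is $nb^2-g$. Conditionally on $X$ and on all the cosines $\ip U{u_i}$, a nonzero selected word satisfies
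\begin{equation}\label{decomp}
\ip\theta u=TY+\sqrt{1-T^2}\,\ip\theta V,
\end{equation}
where $V$ is a uniform unit vector in $U^\perp$. The conditional mean of the gain is therefore
\begin{equation}\label{gain}
2rTY-r^2=t^2Y^2-(r-tY)^2+2r(T-t)Y .
\end{equation}

Let $L(\theta)=nb^2-\E g$ be the total risk averaged over the codebook. We bound $L$ in parts (i) and (ii), and fix the codebook in part (iii). Let $\mathcal E$ be the event that $\Omega$ holds and every eligible block has an admissible word. Then $\PP(\mathcal E^c)=O(n^{-10})$, so $\mathcal E^c$ contributes $o(1)$ to $L$.

\medskip\noindent\textbf{(i) The adaptive bound.}
On $\Omega$, both $Y$ and $\nm X-n/\nm X$ equal $a_b\sqrt n+O(\sqrt{\log n})$. If the main blocks are eligible, then also $|h_b-h|\sqrt n=O(\sqrt{\log n})$, and hence $|a_b-a|\sqrt n=O(\sqrt{\log n})$. In either case $(r-tY)^2\le C\log n$ on $\mathcal E$.

On $\mathcal E$, the variable $(T-t)/\tau$ is at least $-10\log N$. It exceeds $x\ge0$ with probability at most $e^{-x/2}$. Since $r|Y|\tau\le C$, the last term of \eqref{gain} contributes $O(\log n)$. Finally, $t^2\E Y^2\ge Na_b^2-C$ by Lemma~\ref{lem:radial}(a), and $N=n(1-\delta)+O(\log n)$. As $\bar R(b)=b^2-(1-\delta)a_b^2$, we conclude that
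\begin{equation}\label{adapt}
L(\theta)\le n\bar R(b)+C\log n
\end{equation}
for large $n$, with $C$ depending only on $c$.

\medskip\noindent\textbf{(ii) The minimax bound.}
For any $s\in[0,1]$, the derivative of $b^2-sa_b^2$ with respect to $b^2$ is at least $h^{-4}$. Also $nR_n^*\ge n\bar R(c)-C$. So \eqref{adapt} already gives $L(\theta)\le nR_n^*$ when $b\le c-(\log n)^2/n$.

Now take any sequence $b=b_n\in[c-(\log n)^2/n,\,c]$. The main blocks are then eligible on $\Omega$. Let $t+\tau\Gamma_j$ be the largest cosine with $U$ in main block $j$. The $\Gamma_j$ are independent of each other and of $X$. By Lemma~\ref{lem:p}(a), $\Gamma_j\to G_j+\log\pi_j$ in distribution. By Lemma~\ref{lem:p}(b),
\[
\PP(\Gamma_j>x)\le e^{-x/2}\quad(x\ge0),\qquad
\PP(\Gamma_j<-x)\le\exp(-\pi_je^{x/3}/4)\quad(0\le x\le10\log N).
\]
Hence $\Gamma_j1_{\mathcal E}$ has bounded moments of every order.

Since $a^2nt\tau=\Delta$, on $\mathcal E$ the encoder selects the block $j$ that maximizes $2\Delta\Gamma_j-(z_j-t\xi)^2$. Put $\tilde Y=Y-a\sqrt n$. On $\mathcal E$ we have $r-tY=z_j-t\tilde Y$ and $2r(T-t)Y=(2\Delta+o(1))\Gamma_j$. So \eqref{gain} equals
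\[
t^2\bigl[Y^2-(\tilde Y-\xi)^2\bigr]+\max_l\bigl\{2\Delta\Gamma_l-(z_l-t\xi)^2\bigr\}+2t(z_j-t\xi)(\tilde Y-\xi)+o(1)\Gamma_j .
\]
We take expectations term by term, using Lemma~\ref{lem:radial}(b).
\begin{itemize}
\item The first term has mean $t^2((\E Y)^2+v)+o(1)=t^2(na_b^2+m)+o(1)$.
\item The mean of the second term converges to the left side of \eqref{mu}.
\item The mean of the third term tends to zero. Indeed, in the limit $\tilde Y-\xi$ is centered and independent of $(\xi,\Gamma_1,\dots,\Gamma_J)$, and the maximizing block is almost surely unique.
\end{itemize}
Since $b^2-t^2a_b^2$ increases with $b$, \eqref{Rt} now gives
\begin{equation}\label{avg}
\sup_{\theta\in\Theta_n(c)}L(\theta)\le nR_n^*+\epsilon/2+o(1).
\end{equation}

\medskip\noindent\textbf{(iii) Fixing the codebook.}
The risk at $\theta$ is sensitive to a single codeword that happens to be well aligned with $\theta$. Such a word can only help, so we bound the gain from below by a quantity that ignores it. All estimates in this part are uniform in $\theta$.

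By \eqref{Nlarge} we can fix $\eta\in(0,1/(3h))$ with $(1/h-3\eta)^2(2h^2+\epsilon_0)>2$. Let $K=3+2c$ and $q=(a_b+\eta)\sqrt N$. Call a direction $u$ \emph{regular} if $-K\sqrt N\le\ip\theta u\le q$. Let $g^\circ$ be the gain of the code obtained by deleting all words with irregular directions. Define
\[
\underline g=\min\{2rq-r^2:\ r\text{ is the norm of an eligible block}\},\qquad g^*=\min(g^\circ,\underline g).
\]
Then $|g^*|\le CN$. Let $F=\E_\theta g^*$, where the expectation is over $X$ only, so that $F$ is a function of the directions.

\emph{For every codebook, $\E_\theta g\ge F-o(1)$.}
If the selected word is zero or regular, then $g=g^\circ$. If it has $\ip\theta u>q$, then $g\ge\underline g$. The remaining case requires a word with $\ip\theta{u_i}<-K\sqrt N$ and $\ip X{u_i}\ge0$. When $t^2>1/2$ there is no such word, because $K\sqrt N>c\sqrt n$. When $t^2\le1/2$, Lemma~\ref{lem:p}(c) gives $\log M\le2N$. The probability of this case is then at most $Me^{-K^2N/2}\le e^{-2N}\le n^{-4}$. As $|g|\le Cn$, the claim follows.

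\emph{On average over the codebook, $\E F\ge\E g-o(1)$.}
Let $\mathcal B$ be the event that the selected word is zero or has $\ip\theta u\notin[-K\sqrt N,\,q-\eta\sqrt N/2]$. For fixed $\eta'>0$, each of the events
\[
T>(1+\eta')t,\qquad Y>(a_b+\eta')\sqrt n,\qquad\ip\theta V>\eta'\sqrt N
\]
has probability at most $e^{-c_0N}$. This follows from Lemma~\ref{lem:p}(b), Gaussian concentration and concentration on the sphere, respectively. With \eqref{decomp} and the previous paragraph, a small $\eta'$ gives $\PP(\mathcal B)\le e^{-c_0N}$.

Outside $\mathcal B$ we have $g=g^\circ$ and $g\le2rq-r^2-\eta r\sqrt N$. Across the main blocks $2rq-r^2$ varies by $O(\sqrt N)$, while $r\sqrt N$ has order $N$. So $g\le\underline g$ and $g=g^*$ outside $\mathcal B$, whichever blocks are eligible. On $\mathcal B$ we use $g^*\ge-CN$ and $g\le\ip\theta u^2$. By \eqref{decomp} and the upper tail of $T$, we have $\E g_+^2\le CN^2$. The Cauchy--Schwarz inequality gives $\E g^*\ge\E g-CNe^{-c_0N/2}$, which proves the claim.

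\emph{Concentration of $F$.}
Put $\omega(u)=\PP_\theta(\ip Uu\ge t')$ for regular $u$, and $\omega(u)=0$ otherwise. Replacing $u_i$ by $u_i'$ changes $g^*$ only when one of the two is regular and admissible. So it changes $F$ by at most $CN(\omega(u_i)+\omega(u_i'))$. Clearly $\E\,\omega(u_i)\le p(t')=N^3/M$. Since $h_b-a_b=1/h_b\ge1/h$, every regular $u$ satisfies
\begin{align*}
\omega(u)&\le\PP\bigl(\nm X<(h_b-\eta)\sqrt n\bigr)+\PP\bigl(\ip{X-\theta}u\ge t'(h_b-\eta)\sqrt n-q\bigr)\\
&\le e^{-c_0n}+e^{-(1/h-3\eta)^2N/2}=:\omega_* .
\end{align*}
By \eqref{Nlarge} and the choice of $\eta$, there is $\epsilon_1>0$ with $N^5\omega_*\le n^{-1-\epsilon_1}$ for large $n$.

Reveal the directions one at a time. The increments of the Doob martingale of $F$ are bounded by $CN\omega_*$. Their conditional variances sum to at most $CMN^2\E\,\omega(u_1)^2\le CN^5\omega_*$. Freedman's inequality \cite{Fr} bounds the probability of a downward deviation $x$ by $\exp\{-x^2/(2\Sigma+2Dx/3)\}$, where $D$ bounds the increments and $\Sigma$ bounds the sum of conditional variances. Hence
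\[
\PP(F\le\E F-1/\log n)\le\exp\{-c_0n^{1+\epsilon_1}/(\log n)^2\}.
\]

The ball $\Theta_n(c)$ has an $n^{-2}$-net with $e^{O(n\log n)}$ points. By the union bound, there is one codebook whose total risk is at most $L(\theta)+o(1)$ at every point of the net. The total risk of any code with codewords of norm $O(\sqrt n)$ is $O(n)$-Lipschitz in $\theta$, because the laws of $X$ under $\theta$ and $\theta'$ differ by at most $\nm{\theta-\theta'}$ in total variation. So \eqref{adapt} and \eqref{avg} hold for this codebook on the whole ball, up to $o(1)$. This proves Theorem~\ref{thm:code}, and with it Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
For the lower bound, apply Lemma~\ref{lem:source} with $\rho=\nm X$, $a=1$ and $v=1/2$. Since $\E\rho^2=n$, the total distortion is at least $n(1-t^2)+\Psi(t^2/2,1-t^2)-o(1)$. For the upper bound, use the code with $a=h=\beta=1$, keeping only the main blocks and the word $0$. Its gain is exactly \eqref{gain} with $Y=\nm X$. The computation in part (ii), now with $\tilde Y=\xi$, shows that its average distortion matches the lower bound within $\epsilon$. Some codebook does as well as the average. Conclude by Lemma~\ref{lem:p}(d).
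\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}

For the lower bound, fix $\alpha'>\max(\alpha,1)$ and $\eta\in(0,1)$, and put $s^2=2(\alpha'-1)\log n$. Write the codewords as $r_iu_i$ with $r_i\ge0$. By Lemma~\ref{lem:sidak}, a standard normal $Z\in\R^n$ satisfies $\max_i\ip Z{u_i}\le s$ with probability at least $\exp(-2Me^{-s^2/2})=e^{-o(n)}$. On the other hand, $\PP(\nm Z<(1-\eta)\sqrt n)\le e^{-c_0n}$. So there is $\theta$ of norm $c\sqrt n$ with $\ip\theta{u_i}\le cs/(1-\eta)$ for all $i$. Every codeword then satisfies
\[
\nm{r_iu_i-\theta}^2\ge nc^2-\frac{c^2s^2}{(1-\eta)^2}.
\]
Let $\eta\to0$ and $\alpha'\downarrow\max(\alpha,1)$.

For the upper bound, the zero estimator suffices when $\alpha\le1$. When $1<\alpha\le1+c^2$, choose $\sigma'^2>c^2/(\alpha-1)\ge1$. Then \eqref{range} holds at noise level $\sigma'$. The encoder can add independent noise to reach this level and then apply the code of Theorem~\ref{thm:code}. The resulting maximum risk is at most
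\[
c^2-\Bigl(\frac{2\alpha c^4}{\sigma'^2+c^2}+o(1)\Bigr)\frac{\log n}n .
\]
As $\sigma'^2\downarrow c^2/(\alpha-1)$, the coefficient tends to $2c^2(\alpha-1)$.

It remains to remove the added noise. We use the theorem of Dvoretzky, Wald and Wolfowitz \cite{DWW}: given finitely many atomless distributions, any randomized rule with finitely many outputs can be replaced by a deterministic rule that has the same output probabilities under each of them. Apply this on an $n^{-2}$-net of $\Theta_n(c)$, and extend to the whole ball by the Lipschitz bound above.\qed

\subsection{Auxiliary lemmas}\label{sec:aux}

\begin{lemma}\label{lem:p}
For $n\ge3$ the function $p$ is log-concave. Let $H=-p'/p$, and let $t\in(0,1)$ satisfy $N=nt^2\to\infty$.
\begin{itemize}
\item[(a)] Uniformly for bounded $x$, $\tau H(t+x\tau)\to1$ and $p(t+x\tau)/p(t)\to e^{-x}$.
\item[(b)] For $x\ge0$, $p(t+x\tau)\le e^{-x/2}p(t)$. For $0\le x\le N/4$, $p(t-x\tau)\ge e^{x/3}p(t)$.
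\item[(c)] $p(t)\sim(1-t^2)^{(n-1)/2}/\sqrt{2\pi N}$.
\item[(d)] If $M\to\infty$ and $t$ is given by \eqref{tdef}, then $N\to\infty$, $N=n(1-\delta)+O(\log N)$, and
\[
n(1-t^2)=n\delta+\delta\bigl[\log\bigl(2\pi n\delta(1-\delta)\bigr)-2\gamma\bigr]+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The density of $U_1$ is $k_n(1-s^2)^{(n-3)/2}$, with $k_n\sim\sqrt{n/(2\pi)}$. It is log-concave, and so is its tail. Integrate the identity
\[
-\frac d{ds}\,\frac{(1-s^2)^{(n-1)/2}}{(n-1)s}=(1-s^2)^{(n-3)/2}\Bigl(1+\frac{1-s^2}{(n-1)s^2}\Bigr)
\]
from $s$ to $1$. The last factor is decreasing and at least one, so
\[
\frac{(n-1)s}{1-s^2}\le H(s)\le\frac{(n-1)s}{1-s^2}+\frac1s\qquad(0<s<1).
\]
Parts (a) and (c) follow, since $\tau=o(t)$ and $\tau=o(1-t)$. For (b), note that $\tau H\ge1/2$ on $[t,1)$. On $[t-N\tau/4,\,t]$ we have $s\ge3t/4$ and $1-s^2\le\frac32(1-t^2)$, so $\tau H\ge1/3$.

For (d), $p(t)\to0$ forces $N\to\infty$, because $\sqrt nU_1$ is asymptotically normal. Since $\log M=-\frac n2\log\delta+o(1)$, part (c) gives
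\[
(n-1)\log\frac{1-t^2}\delta=\log(2\pi N\delta)-2\gamma+o(1).
\]
If $\delta\le n^{-2}$, then $1-t^2\le2\delta$ and both sides of the claimed expansion are $o(1)$. Otherwise the right side above is $O(\log n)$. Exponentiating gives $n(1-t^2)=n\delta+\delta[\log(2\pi N\delta)-2\gamma]+o(1)$. In both cases $N=n(1-\delta)+O(\log N)$, so $N$ may be replaced by $n(1-\delta)$ inside the logarithm.
\end{proof}

For the next lemma, let $\nm\theta=b\sqrt n$ with $0\le b\le c$, and put
\[
Y=\ip\theta X/\nm X,\qquad h_b=\sqrt{1+b^2},\qquad a_b=b^2/h_b .
\]
Let $Z_1$ be the component of $X-\theta$ along $\theta$ (along any fixed axis if $\theta=0$). Let $\sqrt n+Z_2$ be the norm of the orthogonal component. The event $\Omega=\{|Z_1|,|Z_2|\le5\sqrt{\log n}\}$ has probability $1-O(n^{-10})$.

\begin{lemma}\label{lem:radial}
The following hold uniformly in $b\in[0,c]$.
\begin{itemize}
\item[(a)] On $\Omega$, $|\nm X-h_b\sqrt n|\le8\sqrt{\log n}$ and $Y=a_b\sqrt n+O(\sqrt{\log n})$. Also
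\[
(\E Y)^2=na_b^2+\frac{b^4(2b^2-1)}{2h_b^6}+o(1).
\]
\item[(b)] If $\sqrt n(c-b)\to0$, then $(\xi,Y-a\sqrt n)$ converges in distribution, with all moments, to a centered Gaussian pair. The variance of its first coordinate and the covariance both equal $v$. Moreover, $(\E Y)^2+v=na_b^2+m+o(1)$.
\item[(c)] If $\theta$ is uniform on the sphere of radius $c\sqrt n$, then $\E[\theta\mid X]=\rho X/\nm X$, where $\rho\ge0$ is a function of $\nm X$. We have $\rho-a\sqrt n-\xi\to0$ in $L^2$ and $\E\rho^2=na^2+m+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The variables $Z_1$ and $Z_2$ are independent and $Z_1\sim\mathcal N(0,1)$. Also $Z_2\to\mathcal N(0,1/2)$ with all moments, and $\E Z_2=-(3/4+o(1))n^{-1/2}$. With $x_1=b+Z_1/\sqrt n$ and $x_2=1+Z_2/\sqrt n$,
\[
\nm X=\sqrt n\,(x_1^2+x_2^2)^{1/2},\qquad Y=b\sqrt n\,x_1(x_1^2+x_2^2)^{-1/2}.
\]
Taylor expansion on $\Omega$ gives
\[
\nm X-h_b\sqrt n=\frac{bZ_1+Z_2}{h_b}+o(1),\qquad Y-a_b\sqrt n=\frac{b(Z_1-bZ_2)}{h_b^3}+o(1),
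\]
and the complement of $\Omega$ is negligible for all moments. The second derivatives of $x_1(x_1^2+x_2^2)^{-1/2}$ in $x_1$ and in $x_2$ at $(b,1)$ are $-3b/h_b^5$ and $3b/h_b^5-b/h_b^3$. Carrying the expansion one order further therefore gives
\[
\E Y=a_b\sqrt n+\frac{b^2(2b^2-1)}{4h_b^5\sqrt n}+o(n^{-1/2}).
\]
This proves (a). In (b) the limiting variance is $\beta^2(c^2+\frac12)/h^2=v$ and the limiting covariance is $\beta c^2/(2h^4)=v$. The last claim of (b) is the identity $c^4(2c^2-1)/(2h^6)+v=m$.

For (c), put $k=c\nm X/\sqrt n$. Given $X$, the cosine $s$ between $\theta$ and $X$ has density proportional to $e^{nks}(1-s^2)^{(n-3)/2}$. By symmetry, $\E[\theta\mid X]=\rho X/\nm X$ with $\rho=c\sqrt n\,\bar s$, where $\bar s\ge0$ is the mean of $s$. The second derivative of the log-density is at most $-(n-3)$, so the variance of $s$ is at most $1/(n-3)$ by the Brascamp--Lieb inequality \cite{BrL}. Integration by parts gives $nk\,\E[1-s^2\mid X]=(n-1)\bar s$. Thus
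\[
k\bar s^2+\bar s-k=O((1+k)/n),\qquad\text{and so}\qquad \bar s=\frac{2k}{1+\sqrt{1+4k^2}}+O((1+k)/n).
\]
At $k=ch$ the main term has value $c/h$ and derivative $\beta/c^2$. Hence $\rho=a\sqrt n+\xi+o(1)$ in $L^2$. Finally $\E\rho=\E Y$, so $\E\rho^2=(\E Y)^2+v+o(1)=na^2+m+o(1)$.
\end{proof}

The last lemma is the classical dual form of the Gaussian rate distortion function.

\begin{lemma}\label{lem:water}
Let $s\ge0$, $\Delta>0$ and $\zeta\sim\mathcal N(0,s)$. For a measure $\mu$ of mass at most one, put $\Lambda_\mu(y)=\int e^{-(z-y)^2/(2\Delta)}d\mu(z)$. Then $2\Delta\,\E\log\Lambda_\mu(\zeta)\le-\Psi(s,\Delta)$. Finitely supported probability measures come arbitrarily close to equality.
\end{lemma}

\begin{proof}
Let $s'=\max(s,\Delta)$ and $\mu_*=\mathcal N(0,s'-\Delta)$. Then $\Lambda_{\mu_*}(y)=\sqrt{\Delta/s'}\,e^{-y^2/(2s')}$, and $\mu_*$ gives equality. The quantity $\E[e^{-(z-\zeta)^2/(2\Delta)}/\Lambda_{\mu_*}(\zeta)]$ equals $1$ if $s>\Delta$, and equals $e^{z^2(s-\Delta)/(2\Delta^2)}\le1$ otherwise. Integrating against $\mu$ and applying Jensen's inequality gives $\E\log(\Lambda_\mu/\Lambda_{\mu_*})(\zeta)\le0$. If finitely supported probability measures $\mu_k$ converge weakly to $\mu_*$, then $\log\Lambda_{\mu_k}$ converges pointwise and lies between $-C(1+y^2)$ and $0$. Dominated convergence completes the proof.
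\end{proof}

\end{document}
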